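\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools,lmodern,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\mono}{\rightarrowtail}
\newcommand{\repi}{\twoheadrightarrow}
\newcommand{\CHLoc}{\mathbf{CHLoc}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathscr{S}}
\newcommand{\base}{\mathfrak{B}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\WEM}{\mathbf{WEM}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Idl}{Idl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Dec}{Dec}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

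\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Completely filtral pretoposes]{Completely filtral pretoposes and\\ compact Hausdorff locales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a pretopos completely filtral if each object is covered by one whose subobject lattice is dual to the lattice of ideals of a complete Boolean algebra. We prove, in the logic of any topos, that the completely filtral pretoposes with enough subobjects and set-indexed coproducts are exactly the slices of the category of compact Hausdorff locales. This yields a constructive characterisation of that category, as sought by Borlido, Karazeris, Reggio and Tsamis.

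We also sharpen their embedding theorem. Every filtral pretopos with enough subobjects embeds into such a slice. Under their hypotheses, including copowers of the terminal object, the image contains all compact completely regular locales with a dense set of points, and in Boolean or localic toposes it contains all compact Hausdorff locales. Under weak excluded middle we determine the smallest possible image. Finally, we construct a Grothendieck topos in which the image can omit a spatial compact Hausdorff locale, so weak excluded middle cannot be deleted from their theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Marra and Reggio~\cite{MR} proved that the category of compact Hausdorff spaces is determined, among non-trivial well-pointed pretoposes, by two properties: its terminal object $\one$ has all set-indexed copowers, and it is \emph{filtral}. The second property abstracts the fact that compact Hausdorff spaces are quotients of Stone spaces. An ordered version of this theorem was recently obtained by Marqu\`es and Reggio~\cite{MaR}. Both results are classical and make essential use of points. Karazeris and Tsamis~\cite{KT} showed that the category $\CHLoc$ of compact Hausdorff \emph{locales} is a pretopos, and recorded the question of whether it has a similar, point-free, characterisation.

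The closest work on this question is that of Borlido, Karazeris, Reggio and Tsamis~\cite{BKRT}. To a filtral pretopos $\K$ they associate a functor $\F\colon\K\to\CHLoc$, where the frame of $\F(X)$ is $\Sub(X)^\op$. They prove constructively that $\F$ is a pretopos embedding if $\K$ has \emph{enough subobjects} and is \emph{non-trivial} and \emph{compatibly filtral}~\cite[Theorem~5.2]{BKRT}. If moreover $\K$ has copowers of $\one$, and weak excluded middle ($\neg p\vee\neg\neg p$ for all $p$) holds, then the essential image of $\F$ contains the spatial compact Hausdorff locales~\cite[Theorem~6.3]{BKRT}. Their only constructive criterion for $\F$ to be essentially surjective asks that every Boolean algebra embed into a subobject lattice of~$\K$~\cite[Corollary~5.3]{BKRT}, and they leave open the problem of finding a more satisfactory one.

We solve this problem by abstracting Gleason covers in place of arbitrary Stone covers, which leads to the notion of a \emph{completely filtral} pretopos. We also find out how far the original hypotheses reach. Let us call \emph{admissible} a pretopos satisfying all the hypotheses imposed on $\K$ in the previous paragraph, including the existence of copowers of $\one$. The main results are the following.
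\begin{itemize}
\item Every filtral pretopos with enough subobjects embeds into the slice $\CHLoc/\F(\one)$ (Theorem~\ref{t:embedding}). Neither compatible filtrality nor non-triviality is needed.
\item Up to weak equivalence, the slices of $\CHLoc$ are the completely filtral pretoposes with enough subobjects and set-indexed coproducts, and $\CHLoc$ is the one with $\Sub(\one)^\op\cong\Omega$ (Theorem~\ref{t:main} and Corollary~\ref{c:main}). Alternatively, copowers of a single suitable object are enough (Theorem~\ref{t:one-object}).
\item For admissible $\K$, the image of $\F$ contains all compact completely regular locales with a dense set of points (Theorem~\ref{t:copowers}). It is the whole of $\CHLoc$ if every set is a quotient of a decidable one (Corollary~\ref{c:qd}). Under weak excluded middle the latter condition is also necessary for this to hold for all $\K$, and we identify the least possible image (Theorem~\ref{t:wem}).
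\item There is a Grothendieck topos containing an admissible pretopos, with all set-indexed coproducts, whose image omits a spatial compact Hausdorff locale (Theorem~\ref{t:counter}).
\end{itemize}
The first three items are valid in the logic of any topos. In particular, under excluded middle the hypotheses of~\cite{BKRT} already characterise $\CHLoc$, without the prime ideal theorem used there.

The article is organised as follows. Section~\ref{s:prelim} collects the background. In Section~\ref{s:embedding} we show that $\F$ turns products into pullbacks over $\F(\one)$, and deduce the embedding theorem. Section~\ref{s:char} contains the characterisation of $\CHLoc$. The main step there is to reach the Cantor cubes $\two^I$, which may have very few points when equality in $I$ is undecidable. Section~\ref{s:copowers} treats copowers of the terminal object, and Section~\ref{s:counter} is devoted to the counterexample.

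\subsection*{Notation}
Monomorphisms are written $\mono$ and regular epimorphisms, also called \emph{covers}, are written $\repi$. A \emph{subquotient} is a quotient of a subobject. Lattices and their homomorphisms are bounded, and $\B(L)$ is the Boolean algebra of complemented elements of a distributive lattice $L$. As in~\cite{BKRT}, $\Omega$ is the frame of truth values and $\mho$ is the terminal locale.

\section{Preliminaries}\label{s:prelim}

\subsection{The ambient logic}
We reason intuitionistically and without choice. Statements quantifying over all sets, or over the objects of a large category, are interpreted in a topos by Kripke--Joyal forcing (the stack semantics of~\cite{Shulman}), large categories being indexed categories. All categories are locally small and well-powered. This semantics validates \emph{Collection}: if for each $a\in A$ there is an object with a property $\phi(a,-)$, then there are a surjection $r\colon S\to A$ and a family of objects $(G_s)_{s\in S}$ with $\phi(r(s),G_s)$. Indeed, this is the forcing clause for the existential quantifier. We invoke Collection only for Theorem~\ref{t:main}.

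A natural numbers object is assumed only where the unit interval occurs. Particular toposes are constructed over classical sets with choice. \emph{Finite} means Kuratowski-finite, and $\Fin(I)$ is the set of finite subsets of $I$. A set is \emph{decidable} if its equality is.

\subsection{Compact Hausdorff locales}\label{ss:locales}
We write $OX$ for the frame of a locale $X$, and $f^*\dashv f_*$ for the adjunction associated with a localic map $f$. For $u,v\in OX$, put $v\prec u$ if $\neg v\vee u=1$. A \emph{base} of $X$ is a subset $\base\subseteq OX$ such that each open is the join of the members of $\base$ below it. We use the following constructively valid facts; see \cite[\S2]{BKRT} and the references given there.
\begin{itemize}
\item A compact locale $X$ is Hausdorff if, and only if, it is regular, i.e.\ $u=\bigvee\{v\mid v\prec u\}$ for all $u\in OX$.
\item $\CHLoc$ is a cocomplete pretopos, closed in $\Loc$ under limits and finite coproducts. Its subobjects are the closed sublocales, so $\Sub(X)^\op\cong OX$, and its covers are the localic surjections.
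\item For $f$ in $\CHLoc$, the map $f_*$ preserves directed joins, and $f$ is a surjection as soon as it is dense.
\end{itemize}

Maps $h_s\colon X_s\to X$, for $s\in S$, are \emph{jointly dense} if the only $u\in OX$ with $h_s^*u=0$ for all $s$ is $u=0$. It suffices to test this on a base. Equivalently, $X$ is the only closed sublocale through which all the $h_s$ factor. Any family of maps into $X$ is jointly dense in the least closed sublocale through which it factors. Since equalisers in $\CHLoc$ are closed, jointly dense families in $\CHLoc$ are jointly epic. A locale \emph{has dense points} if its points $\mho\to X$ are jointly dense; every spatial locale does.

Let $\II\in\CHLoc$ be the localic unit interval. If $(u_r)$ is a family of opens of $X$, indexed by the dyadic rationals $0\leq r\leq1$, with $u_r\prec u_s$ for $r<s$, then there is $f\colon X\to\II$ with
\begin{equation}\label{eq:urysohn}
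u_0\leq f^*[0,1)\leq u_1 .
\end{equation}
A compact Hausdorff locale is \emph{completely regular} precisely when it is a closed sublocale of a power of $\II$. This holds if the opens of the form $f^*[0,1)$ form a base. See \cite{BM2} and \cite[\S IV.1]{Stone}.

\subsection{Stone locales and Cantor cubes}\label{ss:cubes}
For a Boolean algebra $B$, let $\Spec B$ be the Stone locale with frame $\Idl(B)$. For a frame $L$, let $L_{\neg\neg}$ be the complete Boolean algebra of those $u\in L$ with $u=\neg\neg u$. The next lemma is standard. For $B=(OX)_{\neg\neg}$ it gives the \emph{Gleason cover} of $X$, cf.~\cite{Gleason}.

\begin{lemma}\label{l:cover}
Let $X\in\CHLoc$, and let $B$ be a Boolean subalgebra of $(OX)_{\neg\neg}$ which is a base of $X$. Then there is a surjection $\Spec B\repi X$.
\end{lemma}

\begin{proof}
Put $J(u)=\{b\in B\mid b\prec u\}$. This is an ideal, because the join of $b$ and $b'$ in $B$ has pseudocomplement $\neg b\wedge\neg b'$. The map $J\colon OX\to\Idl(B)$ preserves finite meets, and is injective since $u=\bigvee J(u)$. If $b\prec\bigvee_i u_i$, then $\neg b$ together with $\bigcup_iJ(u_i)$ covers $X$. By compactness, $b$ is below the join of a finite subset of $\bigcup_i J(u_i)$. Thus $J$ preserves joins.
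\end{proof}

Let $\two=\mho+\mho$. For any set $I$, the \emph{Cantor cube} $\two^I$ carries complemented opens $x_i$, for $i\in I$, and $h\mapsto(h^*x_i)_{i\in I}$ is a bijection between maps $X\to\two^I$ and functions $I\to\B(OX)$. The opens
\[
t_{U,V}\coloneqq\bigwedge_{i\in U}x_i\wedge\bigwedge_{j\in V}\neg x_j\qquad(U,V\in\Fin(I))
\]
form a base. Writing $p_{U,V}$ for the proposition ``$U\cap V$ is inhabited'', we have
\begin{equation}\label{eq:t-zero}
p_{U,V}\ \Longrightarrow\ t_{U,V}=0.
\end{equation}
A surjection from $I$ to a Boolean algebra $B$ induces a map $\Spec B\to\two^I$. Its inverse image reaches all principal ideals, so this map is a closed embedding. Hence, by Lemma~\ref{l:cover}, every compact Hausdorff locale is a subquotient of a Cantor cube.

We shall also need the following instance of Funayama's embedding theorem~\cite{Funayama}.

\begin{lemma}\label{l:funayama}
There is an injective lattice homomorphism $e\colon\Omega\to B$ into a Boolean algebra. Consequently, for every set $I$ the map $I\to\B(O\two^I)$, $i\mapsto x_i$, is injective.
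\end{lemma}

\begin{proof}
For $p\in\Omega$, let $B_p=L_{\neg\neg}$ where $L$ is the frame $\{q\in\Omega\mid p\leq q\}$. Then $0=1$ in $B_p$ if, and only if, $p$ holds. Let $B=\prod_pB_p$, and let $e(q)=\bigvee\{1\mid q\}$ be the unique frame homomorphism $\Omega\to B$. The $q$-th component of $e(q)$ is $0$, because $q$ implies $1=0$ in $B_q$. So $e(q)=1$ implies $q$, and $e$ is injective. For the last claim, the map $\Spec B\to\two^I$ corresponding to $k\mapsto e(k=i)$ pulls $x_i$ back to $1$ and $x_j$ back to $e(j=i)$.
\end{proof}

\subsection{Filtral pretoposes}
An object $G$ of a pretopos $\K$ is \emph{filtral} if $\Sub(G)^\op$ is the frame of a Stone locale, and $\K$ is \emph{filtral} if every object is covered by a filtral one~\cite{MR}. It has \emph{enough subobjects} if parallel arrows $f,g$ are equal whenever the image maps $f[-]$ and $g[-]$ on subobjects are equal~\cite{BKRT}. We take the following two results from~\cite{BKRT}.

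\begin{proposition}[{\cite[3.8, 3.9, 4.4 and 5.1]{BKRT}}]\label{p:recall}
For a filtral pretopos $\K$ there is a functor $\F\colon\K\to\CHLoc$ with $O\F(X)=\Sub(X)^\op$, $\F(f)^*=f^{-1}$ and $\F(f)_*=f[-]$. It preserves monomorphisms, covers and finite coproducts, and induces order isomorphisms $\Sub(X)\cong\Sub(\F(X))$. It is faithful if, and only if, $\K$ has enough subobjects, and in that case it preserves equalisers.
\end{proposition}

\begin{lemma}[{\cite[2.14--2.16]{BKRT}}]\label{l:recall}
Suppose a functor between pretoposes preserves finite limits, finite coproducts and covers, and is bijective on subobjects. Then it is a \emph{pretopos embedding}, i.e.\ a fully faithful pretopos morphism, and its essential image is closed under subquotients.
\end{lemma}

A \emph{weak equivalence} is a fully faithful and essentially surjective functor.

\begin{remark}\label{r:subcat}
Let $\mathcal C$ be a full subcategory of $\CHLoc$ closed under finite products, finite coproducts and subquotients. Then $\mathcal C$ is a pretopos with enough subobjects, in which $\Sub(X)^\op\cong OX$. If $\mathcal C$ is filtral, the essential image of its functor $\F$ is therefore $\mathcal C$ itself. Since weak equivalences preserve subobject lattices, there is a weak equivalence $\mathcal C\to\CHLoc$ only if $\mathcal C$ contains all compact Hausdorff locales.
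\end{remark}

\section{A pretopos embedding into a slice of \texorpdfstring{$\CHLoc$}{CHLoc}}\label{s:embedding}

Let $\K$ be a filtral pretopos, and put $Z\coloneqq\F(\one)$. Each $\F(X)$ comes with a map $g_X\colon\F(X)\to Z$, so $\F$ lifts to a functor
\[
\F_Z\colon\K\to\CHLoc/Z
\]
preserving the terminal object. The next lemma is proved in \cite[Proposition~7.4]{BKRT} when $\one$ has exactly two subobjects. As there, the main tool is the Beck--Chevalley condition.

\begin{lemma}\label{l:product}
For all $X,Y\in\K$, the comparison map $\kappa_{X,Y}\colon\F(X\times Y)\to\F(X)\times_Z\F(Y)$ is a surjection.
\end{lemma}

\begin{proof}
Let $p_1,p_2$ be the projections of the pullback, and let $q_i=p_i\cdot\kappa_{X,Y}$ be the images under $\F$ of the projections of $X\times Y$. Since images in $\K$ are stable under pullback,
\[
(q_2)_*\,q_1^*=g_Y^*\,(g_X)_* .
\]
It suffices to show that $\kappa_{X,Y}$ is dense. The opens $p_1^*a\wedge p_2^*b$ form a base of the pullback, so suppose that $q_1^*a\wedge q_2^*b=0$. If $a'\prec a$, then $q_2^*b\leq q_1^*(\neg a')$, whence $b\leq g_Y^*(g_X)_*(\neg a')$. As $g_Y\cdot p_2=g_X\cdot p_1$, we get
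\[
p_2^*b\leq p_1^*g_X^*(g_X)_*(\neg a')\leq p_1^*(\neg a').
\]
Thus $p_1^*a'\wedge p_2^*b=0$. Taking the join over all $a'\prec a$ gives $p_1^*a\wedge p_2^*b=0$.
\end{proof}

\begin{theorem}\label{t:embedding}
Let $\K$ be a filtral pretopos. Then $\F_Z\colon\K\to\CHLoc/Z$ is a pretopos embedding if, and only if, $\K$ has enough subobjects. In that case its essential image is closed under subquotients.
\end{theorem}

\begin{proof}
If $\F_Z$ is faithful then $\K$ has enough subobjects. Assume conversely that $\K$ has enough subobjects. Equalisers, subobjects, covers and coproducts in the slice are computed in $\CHLoc$. By Proposition~\ref{p:recall} and Lemmas~\ref{l:recall} and~\ref{l:product}, it remains to see that $\kappa_{X,Y}$ is monic. This follows from \cite[Lemma~4.7]{BKRT}, but here is a direct argument.

Put $W=X\times Y$, with projections $\pi_1,\pi_2$, and let $\rho_1,\rho_2\colon W\times W\to W$ be the projections. Let $R\mono\F(W)\times_Z\F(W)$ be the kernel pair of $\kappa_{X,Y}$. Its preimage under $\kappa_{W,W}$ is the intersection, over $i=1,2$, of the equalisers of $\F(\pi_i\rho_1)$ and $\F(\pi_i\rho_2)$. The corresponding intersection in $\K$ is the equaliser of $\rho_1$ and $\rho_2$. Since $\F$ preserves equalisers and intersections, the preimage of $R$ is the equaliser of $\F(\rho_1)$ and $\F(\rho_2)$, which is also the preimage of the diagonal. Pulling back along the cover $\kappa_{W,W}$ is injective on subobjects, so $R$ is the diagonal.
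\end{proof}

The two additional hypotheses of~\cite{BKRT} turn out to be conditions on $\Sub(\one)$ alone. There, $\K$ is called \emph{non-trivial} if $Z\to\mho$ is a surjection. By \cite[Lemma~4.9]{BKRT}, it is \emph{compatibly filtral} precisely when $\F(G\times G')\to\F(G)\times\F(G')$ is a surjection for all filtral $G,G'$.

\begin{corollary}\label{c:compatible}
A filtral pretopos with enough subobjects is compatibly filtral if, and only if, $Z\to\mho$ is monic. It is non-trivial and compatibly filtral if, and only if, $\Sub(\one)^\op\cong\Omega$.
\end{corollary}

\begin{proof}
If $Z\to\mho$ is monic, pullbacks over $Z$ are products and Lemma~\ref{l:product} applies. The converse is \cite[Proposition~4.10 and Lemma~4.11]{BKRT}. For the second claim, note that a monic cover is an isomorphism.
\end{proof}

Thus \cite[Theorem~5.2]{BKRT} is the case $Z\cong\mho$ of Theorem~\ref{t:embedding}.

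\section{A characterisation of \texorpdfstring{$\CHLoc$}{CHLoc} and its slices}\label{s:char}

\subsection{Realising locales by means of coproducts}
Let $\K$ be a filtral pretopos with enough subobjects. We say that $\K$ \emph{realises} $X\in\CHLoc$ if the projection $Z\times X\to Z$ belongs to the essential image of $\F_Z$. When $Z\cong\mho$, this means that $X$ is in the essential image of $\F$.

By Theorem~\ref{t:embedding}, $\K$ realises $\two$, and the realised locales are closed under subquotients. If $X$ is realised, then every map $X\to Z$ is in the essential image of $\F_Z$, since its graph is a subobject of $Z\times X$. In view of Section~\ref{ss:cubes}, we conclude that
\begin{equation}\label{eq:criterion}
\text{$\F_Z$ is a weak equivalence as soon as $\K$ realises all Cantor cubes.}
\end{equation}
We do not know a priori that $\F$ preserves infinite coproducts. The following observation is a sufficient substitute.

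\begin{lemma}\label{l:key}
Suppose that $\K$ realises $Y$, and let $X$ be a closed sublocale of a power $Y^I$. Let $(P_s)_{s\in S}$ be a family of objects admitting a coproduct in $\K$, and let $h_s\colon\F(P_s)\to X$ be localic maps. If the maps
\[
\langle g_{P_s},h_s\rangle\colon\F(P_s)\to Z\times X\qquad(s\in S)
\]
are jointly dense, then $\K$ realises $X$.
\end{lemma}

\begin{proof}
Take $Y'\in\K$ with $\F_Z(Y')\cong Z\times Y$. As $\F_Z$ is fully faithful, there is a bijection $\Loc(\F(P),Y^I)\cong\K(P,Y')^I$, natural in $P$. Let $C=\coprod_sP_s$, with coprojections $\iota_s$. By the bijection, there is $h\colon\F(C)\to Y^I$ with $h\cdot\F(\iota_s)=h_s$ for all $s$. The image $E$ of $\langle g_C,h\rangle\colon\F(C)\to Z\times Y^I$ is a quotient of $\F_Z(C)$, and all the maps $\langle g_{P_s},h_s\rangle$ factor through the closed sublocale $E\cap(Z\times X)$. By joint density, $Z\times X$ is contained in $E$. Hence it is a subquotient of $\F_Z(C)$.
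\end{proof}

\subsection{Complete filtrality}
To apply Lemma~\ref{l:key} to $\two^I$, one would like to use the characteristic functions of the finite subsets of $I$. These need not exist as functions into $\{0,1\}$, but they do exist as functions into any complete Boolean algebra.

\begin{definition}
An object $G$ of a pretopos is \emph{completely filtral} if it is filtral and the Boolean algebra $\B(\Sub(G))$ is complete. A pretopos is \emph{completely filtral} if each of its objects is covered by a completely filtral one.
\end{definition}

\begin{theorem}\label{t:main}
The following statements are equivalent for any category $\K$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a weak equivalence $\K\to\CHLoc/Z$ for some compact Hausdorff locale~$Z$.
\item $\K$ is a completely filtral pretopos with enough subobjects and set-indexed coproducts.
\end{enumerate}
In this case $OZ\cong\Sub(\one)^\op$, and $\F_Z$ is such a weak equivalence.
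\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). The slice $\CHLoc/Z$ is a pretopos with set-indexed coproducts. The subobject lattice of an object $X\to Z$ is dual to $OX$, and under this duality $f[-]$ corresponds to $f_*$. So the slice has enough subobjects, and Gleason covers show that it is completely filtral. These properties, and the subobject lattice of the terminal object, transfer along a weak equivalence.

(2) $\Rightarrow$ (1). Put $Z=\F(\one)$ and fix a set $I$. By~\eqref{eq:criterion}, it suffices to realise $\two^I$. For a proposition $p$, let
\[
z_p\coloneqq\bigvee\{1\mid p\}\in OZ=\Sub(\one)^\op .
\]
For all $U,V\in\Fin(I)$, the subterminal object $z_{p_{U,V}}$ of $\K$ is covered by a completely filtral object. By Collection, there are a surjection $S\to\Fin(I)\times\Fin(I)$, written $s\mapsto(U_s,V_s)$, and a family $(G_s)_{s\in S}$ of completely filtral objects such that $G_s$ covers $z_{p_s}$, where $p_s\coloneqq p_{U_s,V_s}$.

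Write $g_s\colon\F(G_s)\to Z$ for the structure map. The element $(g_s)_*(0)$ is the image of $G_s\to\one$, namely $z_{p_s}$. So, for all $w\in OZ$,
\begin{equation}\label{eq:support}
g_s^*w=0\ \Longleftrightarrow\ w\leq z_{p_s}.
\end{equation}
In particular, $p_s$ implies $1=0$ in the complete Boolean algebra $B_s\coloneqq\B(O\F(G_s))$. Define $h_s\colon\F(G_s)\to\two^I$ by
\[
h_s^*x_i\coloneqq\sup\{1\mid i\in U_s\},
\]
the supremum being taken in $B_s$. If $i\in U_s$, then $h_s^*x_i=1$. If $j\in V_s$, then $j\in U_s$ implies $p_s$ and hence $1=0$; so $0$ is an upper bound of $\{1\mid j\in U_s\}$, and $h_s^*x_j=0$. Therefore
\begin{equation}\label{eq:hit}
h_s^*(t_{U_s,V_s})=1.
\end{equation}

We claim that the maps $\langle g_s,h_s\rangle\colon\F(G_s)\to Z\times\two^I$ are jointly dense. Suppose they all pull a basic open rectangle $w\times t_{U,V}$ back to $0$, and take $s$ with $(U_s,V_s)=(U,V)$. By~\eqref{eq:hit} we have $g_s^*w=0$, so $w\leq z_{p_{U,V}}$ by~\eqref{eq:support}. Using~\eqref{eq:t-zero},
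\[
w\times t_{U,V}\leq\bigvee\{1\times t_{U,V}\mid p_{U,V}\}=0.
\]
This proves the claim. Lemma~\ref{l:key}, with $Y=\two$, shows that $\K$ realises $\two^I$.
\end{proof}

\begin{corollary}\label{c:main}
Up to weak equivalence, $\CHLoc$ is the only completely filtral pretopos with enough subobjects and set-indexed coproducts such that $\Sub(\one)^\op\cong\Omega$.
\end{corollary}

\begin{remark}
Given filtrality, the proof uses completely filtral covers only for subterminal objects. However, in Corollary~\ref{c:main} one cannot replace ``completely filtral'' with ``filtral'' (Theorem~\ref{t:counter}), nor ``coproducts'' with ``copowers of $\one$'' (Example~\ref{ex:signs}).
\end{remark}

\subsection{Copowers of a single object}
Our second characterisation keeps the original notion of filtrality, and replaces the terminal object in the Marra--Reggio theorem with an object having enough complemented subobjects. Under excluded middle $\Sub(\one)$ is Boolean, so the homomorphism required below exists for $P=\one$.

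\begin{theorem}\label{t:one-object}
Let $\K$ be a filtral pretopos with enough subobjects such that $\Sub(\one)^\op\cong\Omega$. Then $\F\colon\K\to\CHLoc$ is a weak equivalence if, and only if, there are an object $P$ admitting all set-indexed copowers and an injective lattice homomorphism $\Sub(\one)\to\B(\Sub(P))$.
\end{theorem}

\begin{proof}
Passing to order-duals, such a homomorphism amounts to an injective lattice homomorphism $e\colon\Omega\to\B(O\F(P))$. If $\F$ is a weak equivalence, take $P$ with $\F(P)\cong\Spec B$, for $B$ as in Lemma~\ref{l:funayama}.

Conversely, fix a set $I$. For $U\in\Fin(I)$, define $h_U\colon\F(P)\to\two^I$ by $h_U^*x_i=e(i\in U)$. Since $e$ preserves finite joins,
\[
h_U^*(t_{U,V})=\bigwedge_{j\in V}\neg e(j\in U)=\neg e(p_{U,V}).
\]
If this is $0$, then $p_{U,V}$ holds because $e$ is injective, so $t_{U,V}=0$ by~\eqref{eq:t-zero}. Thus the $h_U$ are jointly dense, and we conclude by Lemma~\ref{l:key} and~\eqref{eq:criterion}.
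\end{proof}

\section{Copowers of the terminal object and the essential image}\label{s:copowers}

We now return to the hypotheses of \cite[Theorem~6.3]{BKRT}. By Corollary~\ref{c:compatible}, they can be stated as follows.

\begin{definition}
A pretopos is \emph{admissible} if it is filtral, has enough subobjects, satisfies $\Sub(\one)^\op\cong\Omega$, and has all set-indexed copowers of $\one$.
\end{definition}

\subsection{Locales with a decidably indexed base}
Call a set \emph{QD} if it is a quotient of a decidable set; such objects were studied by Johnstone~\cite{QD}. Subsets, quotients, binary products and binary sums of QD sets are QD. If $I$ is QD then so is $\Fin(I)$, because $\Fin$ preserves surjections and decidability. By disjunctive normal forms, a Boolean algebra generated by a QD set is QD. Likewise, the closure of a QD base under finite joins is QD.

Let $\Q$ be the full subcategory of $\CHLoc$ consisting of the locales that have a QD base.

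\begin{lemma}\label{l:Q}
The category $\Q$ is closed in $\CHLoc$ under finite products, finite coproducts and subquotients, and it is a filtral pretopos. Its objects are exactly the subquotients of the cubes $\two^D$ with $D$ decidable. If $X\in\Q$, then $\B(OX)$ is QD.
\end{lemma}

\begin{proof}
Closure under finite products, finite coproducts and closed sublocales is seen by forming the evident bases. Let $X\in\Q$, and let $\base$ be a QD base closed under finite joins. By compactness $\base$ contains $\B(OX)$, which is therefore QD. If $q\colon X\repi Y$ is a surjection in $\CHLoc$ and $u\in OY$, then
\[
u=q_*q^*u=\bigvee\{q_*b\mid b\in\base,\ b\leq q^*u\},
\]
as $q_*$ preserves directed joins. So $Y\in\Q$.

The Boolean subalgebra $B$ of $(OX)_{\neg\neg}$ generated by $\{\neg\neg b\mid b\in\base\}$ is QD. It is a base, because $b\prec u$ implies $\neg\neg b\leq u$. By Lemma~\ref{l:cover}, $X$ is covered by $\Spec B\in\Q$, so $\Q$ is filtral. Moreover, $\Spec B$ embeds into $\two^D$ for any decidable $D$ mapping onto $B$. Conversely, such a cube lies in $\Q$, because the opens $t_{U,V}$ form a QD base.
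\end{proof}

\begin{theorem}\label{t:copowers}
Let $\K$ be a filtral pretopos with enough subobjects and set-indexed copowers of $\one$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\K$ realises every locale in $\Q$.
\item If $\K$ is admissible, it realises every compact completely regular locale with dense points, and all subquotients of such locales.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{l:Q}, it is enough to realise $\two^D$ for $D$ decidable. Membership in any $U\in\Fin(D)$ is decidable, so we can define $h_U\colon Z\to\two^D$ by letting $h_U^*x_i$ be $1$ if $i\in U$ and $0$ otherwise. Suppose that $\langle\mathrm{id}_Z,h_U\rangle$ pulls $w\times t_{U,V}$ back to $0$. The proposition $p_{U,V}$ is decidable. If it holds then $t_{U,V}=0$. If it fails then $h_U^*(t_{U,V})=1$, so $w=0$. In both cases $w\times t_{U,V}=0$. Hence Lemma~\ref{l:key} applies to the copower of $\one$ indexed by $\Fin(D)$.

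(b) The rational intervals form a QD base of $\II$, so $\K$ realises $\II$ by~(a). A compact completely regular locale $X$ is a closed sublocale of a power of $\II$. Apply Lemma~\ref{l:key} to the family of all points $\F(\one)\cong\mho\to X$.
\end{proof}

Under dependent choice all compact Hausdorff locales are completely regular, so item~(b) gives the conclusion of \cite[Theorem~6.3]{BKRT} with dependent choice in place of weak excluded middle. Item~(a) and~\eqref{eq:criterion} give the following.

\begin{corollary}\label{c:qd}
Suppose that every set is QD. If $\K$ is a filtral pretopos with enough subobjects and set-indexed copowers of $\one$, then $\F_Z\colon\K\to\CHLoc/Z$ is a weak equivalence. In particular, every admissible pretopos is weakly equivalent to $\CHLoc$.
\end{corollary}

\begin{example}
The hypothesis holds in every Boolean topos. It also holds in the topos of sheaves on any locale. Indeed, in each slice of such a topos every object is a quotient of a coproduct of subterminal objects, and that coproduct is decidable because it embeds into a constant sheaf.
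\end{example}

\subsection{The least image under weak excluded middle}
Following~\cite{BKRT}, we use the label $\WEM$ for a result that assumes weak excluded middle.

\begin{theorem}[$\WEM$]\label{t:wem}
The pretopos $\Q$ is admissible, and the following statements are equivalent for any $X\in\CHLoc$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every admissible pretopos realises $X$.
\item $X$ has a QD base.
\item $X$ is a subquotient of a compact Hausdorff locale with dense points.
\end{enumerate}
Moreover, every admissible pretopos is weakly equivalent to $\CHLoc$ if, and only if, every set is QD.
\end{theorem}

\begin{proof}
Fix a set $S$, and let $\Dec(S)$ be the Boolean algebra of complemented subsets of $S$. Equality in $\Dec(S)$ is $\neg\neg$-stable, hence decidable by weak excluded middle. So $C\coloneqq\Spec\Dec(S)$ lies in $\Q$. The points $d_s$ of $C$ given by $d_s^*(P)=(s\in P)$, for $P\in\Dec(S)$, are jointly dense. We claim that they exhibit $C$ as the $S$-fold copower of $\mho$ in $\CHLoc$. The argument follows the classical proof of Taimanov's extension theorem.

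Let $(y_s)_{s\in S}$ be points of $Y\in\CHLoc$. Let $\Gamma$ be the least closed sublocale of $C\times Y$ containing all the points $(d_s,y_s)$, with projections $\alpha\colon\Gamma\to C$ and $\gamma\colon\Gamma\to Y$. The map $\alpha$ is dense, hence a surjection. Given $v\prec w$ in $OY$, the set $P=\{s\mid\neg\neg\,y_s^*v\}$ is complemented by weak excluded middle. Every point $(d_s,y_s)$ pulls both of the opens
\[
\alpha^*(\neg P)\wedge\gamma^*v\qquad\text{and}\qquad\alpha^*P\wedge\gamma^*(\neg v)
\]
back to $0$, so both opens are $0$. Thus $\gamma^*v\leq\alpha^*P\leq\gamma^*w$. By regularity, $\gamma^*w$ lies in the image of $\alpha^*$. The images of $\alpha^*$ and $\gamma^*$ generate $O\Gamma$, so $\alpha^*$ is onto and $\alpha$ is an isomorphism. The map $\gamma\cdot\alpha^{-1}$ sends $d_s$ to $y_s$, and it is the only such map by density. This proves the claim. By Lemma~\ref{l:Q} and Remark~\ref{r:subcat}, $\Q$ is admissible.

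Now (1) $\Rightarrow$ (2) follows by taking $\K=\Q$, and (2) $\Rightarrow$ (1) is Theorem~\ref{t:copowers}(a). The proof of the latter, with $Z=\mho$, shows that $\two^D$ has dense points for $D$ decidable, whence (2) $\Rightarrow$ (3). If the $y_s$ are jointly dense, the map $C\to Y$ above is a surjection, whence (3) $\Rightarrow$ (2).

One half of the final assertion is Corollary~\ref{c:qd}. For the other half, suppose that $\Q$ is weakly equivalent to $\CHLoc$. By Remark~\ref{r:subcat}, $\two^I\in\Q$ for every set $I$. So $I$ is QD by Lemmas~\ref{l:funayama} and~\ref{l:Q}.
\end{proof}

\begin{example}\label{ex:signs}
Consider the topos of actions of the multiplicative monoid $M_0=\{0,1,-1\}$. It satisfies weak excluded middle since $M_0$ is commutative, cf.\ \cite[Example~6.2]{BKRT}. We show that it contains a completely filtral admissible pretopos which is not weakly equivalent to $\CHLoc$.

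Call a family $I\to T$ \emph{even} if $-1$ acts trivially on the fibre over each fixed point of $T$. This property is stable under pullback. It also descends along epimorphisms $T'\to T$, because fixed points lift: multiply any preimage by $0$. So evenness can be treated as a property of sets in the internal logic.

Even sets are closed under finite products and subquotients. They are also closed under power sets. Indeed, if $-1$ acts trivially on $I$ and $R$ is a subobject of $M_0\times I$, then $(m,x)\in R$ is equivalent to $(-m,x)\in R$. Decidable sets are even, since $0$ acts injectively on a decidable $M_0$-set and $0\cdot(-x)=0\cdot x$.

Let $\mathcal C$ consist of the compact Hausdorff locales whose frames are even. The frame of $X\times Y$ embeds, as a set, into the power set of $OX\times OY$. The frame of the Gleason cover of $X$ embeds into the power set of $OX$, and $OX$ embeds into the power set of any base. Hence $\mathcal C$ is as in Remark~\ref{r:subcat}, is completely filtral, and contains $\Q$. By the proof of Theorem~\ref{t:wem} it contains the copowers of $\mho$ in $\CHLoc$, so it is admissible. But the object $M_0$ is not even, so $\two^{M_0}\notin\mathcal C$ by Lemma~\ref{l:funayama}.
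\end{example}

\section{A spatial locale outside the essential image}\label{s:counter}

We have seen that admissible pretoposes realise all spatial compact Hausdorff locales under any one of three assumptions: weak excluded middle, dependent choice, or that every set is QD. We now show that some assumption is needed. In particular, complete regularity cannot be omitted from Theorem~\ref{t:copowers}(b).

\begin{theorem}\label{t:counter}
There is a Grothendieck topos $\E$ in which the following statements hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item The pretopos $\Q$ has all set-indexed coproducts. In particular, it is admissible.
\item There is a spatial compact Hausdorff locale which is not in $\Q$, hence not in the essential image of $\F\colon\Q\to\CHLoc$.
\end{enumerate}
\end{theorem}

The construction is a monoid version of the ordered permutation model in which L\"auchli~\cite{Lauchli} refuted Urysohn's lemma. Using non-injective maps makes equality of atoms undecidable. For toposes of finitely supported or continuous monoid actions, see \cite{GH,Rogers}.

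\subsection{Two principles that give coproducts}
Consider the following statements.
\begin{enumerate}[leftmargin=4em]
\item[(P)] The product of a set-indexed family of QD sets is QD.
\item[(DC$'$)] If $I$ is QD, $y_0\in I$, and $R\subseteq I\times I$ satisfies $\forall y\,\exists y'\,R(y,y')$, then there is a sequence $(y_k)_{k\in\NN}$ starting at $y_0$ with $R(y_k,y_{k+1})$ for all $k$.
\end{enumerate}
The next proposition is proved in the internal logic.

\begin{proposition}\label{p:coproducts}
If \textup{(P)} and \textup{(DC$'$)} hold, then $\Q$ has all set-indexed coproducts.
\end{proposition}

\begin{proof}
Let $X\in\Q$, and let $\base$ be a QD base closed under finite joins. Each open $w$ is the directed join of the $b\in\base$ with $b\prec w$. So, by compactness, whenever $v\prec w$ there is $b\in\base$ with $v\prec b\prec w$.

First, $X$ is completely regular. Let $b\prec b'$ in $\base$. The finite $\prec$-chains in $\base$ from $b$ to $b'$ form a QD set, and each can be refined by inserting a new term between any two consecutive ones. By (DC$'$) and~\eqref{eq:urysohn}, there is $f\colon X\to\II$ with $b\leq f^*[0,1)\leq b'$. Hence the opens $f^*[0,1)$ form a base.

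Second, $\Loc(X,\II)$ is QD. For a rational $r$, let $\ell_r$ and $u_r$ be the opens ``$x<r$'' and ``$x>r$'' of $\II$. Let $N$ be the countable set of pairs of rationals $r<r'$. Say that $(b_{r,r'})\in\base^N$ \emph{codes} $f\colon X\to\II$ if
\[
f^*\ell_r\leq b_{r,r'}\leq f^*\ell_{r'}\qquad\text{for all }r<r'.
\]
As $f^*\ell_r\prec f^*\ell_{r'}$, every $f$ has a code by countable choice in $\base$, which follows from (DC$'$) for $\NN\times\base$. A code determines $f$, since $f^*\ell_{r'}=\bigvee_{r<r'}b_{r,r'}$ and $f^*u_r=\bigvee_{r'>r}\neg f^*\ell_{r'}$. So $\Loc(X,\II)$ is a subquotient of $\base^N$, which is QD by (P).

Now let $(X_s)_{s\in S}$ be a family in $\Q$. By (P), the set $J=\prod_s\Loc(X_s,\II)$ is QD. The cube $\II^J$ has a base indexed by $\Fin(J\times N)$, so it lies in $\Q$. Let $\eta_s\colon X_s\to\II^J$ be the evaluation maps, and let $C\in\Q$ be the least closed sublocale through which they all factor.

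Consider maps $f_s\colon X_s\to Y$ with $Y\in\Q$, and embed $Y$ as a closed sublocale of some $\II^{J'}$. The coordinates of the $f_s$ define a function $J'\to J$, hence a map $f\colon\II^J\to\II^{J'}$ with $f\cdot\eta_s=f_s$. The preimage of $Y$ under $f$ is closed and all the $\eta_s$ factor through it, so $f$ restricts to a map $C\to Y$. This factorisation is unique by joint density. Thus $C$ is the coproduct of the $X_s$ in $\Q$.
\end{proof}

\subsection{The topos}
From now on we argue externally, in classical set theory with choice. Let $A=\RR\times\NN$, write $|a|$ for the real coordinate of $a\in A$, and put $a<b$ if $|a|<|b|$. For $F\subseteq A$, a \emph{homomorphism} $F\to A$ is a map preserving $<$. Note that it may identify, or pull apart, elements with the same real coordinate. Let $M$ be the monoid of homomorphisms $A\to A$. For $H\subseteq A$, let $M_H$ be the submonoid of those fixing $H$ pointwise.

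\begin{lemma}\label{l:extend}
Every homomorphism $h\colon F\to A$ with $F$ finite extends to an element of~$M$.
\end{lemma}

\begin{proof}
Let $r_1<\dots<r_k$ be the real coordinates occurring in $F$, and let $F_1,\dots,F_k$ be the corresponding parts of $F$. Every element of $h(F_i)$ is below every element of $h(F_{i+1})$. Send the remaining elements with coordinate $r_i$ to some element of $h(F_i)$. On each of the $k+1$ components of $\RR\setminus\{r_1,\dots,r_k\}$, apply to the real coordinate a strictly increasing map into the corresponding open gap before, between or after the sets $|h(F_i)|$.
\end{proof}

A finite set $F\subseteq A$ \emph{supports} an element $x$ of a left $M$-set if $mx=m'x$ whenever $m,m'\in M$ agree on $F$. In that case $m(F)$ supports $mx$, and $F$ supports the image of $x$ under any equivariant map. Let $\E$ be the category of left $M$-sets in which every element has a finite support.

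The category $\E$ is closed under finite limits, subobjects and colimits in the topos of $M$-sets. It is coreflective, the coreflection selecting the finitely supported elements. So it is the category of coalgebras for a Cartesian comonad, and hence a cocomplete topos \cite[Theorem~A4.2.1]{Elephant}. The underlying-set functor is conservative and preserves finite limits and all colimits. Consequently, \emph{a geometric sequent holds in $\E$ if, and only if, it holds for the underlying sets}. The natural numbers object is $\NN$ with trivial action.

For finite $F$, let $[F]$ be the $M$-set of homomorphisms $F\to A$. An element $v\in[F]$ is supported by $v(F)$, so $[F]\in\E$. If $F$ supports $x\in X$, put $v\cdot x\coloneqq mx$ for any $m\in M$ extending $v$. This defines a morphism $[F]\to X$ whose image contains $x$. The objects $[F]$ thus generate $\E$, which is therefore a Grothendieck topos.

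The following connectedness property is the reason for using $\RR\times\NN$.

\begin{lemma}\label{l:connected}
Let $F\subseteq G$ and $H$ be finite subsets of $A$, and let $b\in[F]$ satisfy $b(F)\subseteq H$. Put $E_b=\{v\in[G]\mid v|_F=b\}$. If a function $\theta$ on $E_b$ satisfies $\theta(nv)=\theta(v)$ for all $n\in M_H$ and $v\in E_b$, then $\theta$ is constant.
\end{lemma}

\begin{proof}
The set $W=\{|v|\mid v\in E_b\}\subseteq\RR^G$ consists of the $<$-preserving maps $G\to\RR$ extending $|b|$, so it is convex. Fix $w\in W$. Each real number is the coordinate of infinitely many elements of $A$, so there is $\hat w\in E_b$ with $|\hat w|=w$ which maps $G\setminus F$ injectively into $A\setminus H$. Choose $\epsilon>0$ such that distinct members of $|H|\cup w(G)$ are more than $2\epsilon$ apart.

Suppose $v\in E_b$ and $|v|$ is within $\epsilon$ of $w$ in each coordinate. Consider the map on $H\cup\hat w(G\setminus F)$ that fixes $H$ and sends $\hat w(g)$ to $v(g)$. It is well defined and moves real coordinates by at most $\epsilon$, so it is a homomorphism. By Lemma~\ref{l:extend} it extends to some $n\in M_H$. Then $n\hat w=v$, and so $\theta(v)=\theta(\hat w)$. Hence $\theta(v)$ depends only on $|v|$, and is locally constant as a function on the connected set $W$.
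\end{proof}

\subsection{QD sets in \texorpdfstring{$\E$}{E}}
A morphism $p\colon I\to S$ of $\E$, regarded as a set at stage $S$, is QD precisely when there is an epimorphism $T\to S$ such that $I\times_ST$ is a quotient of a decidable object of $\E/T$. An object $D\to T$ is decidable precisely when every $m\in M$ acts injectively on each fibre $D_t$.

Call $p$ \emph{tight} if, for each $x\in I$, every support of $p(x)$ is a support of $x$. Call $p$ \emph{uniform} if, for each $s\in S$, a single finite set supports all the elements of the fibre $I_s$.

\begin{lemma}\label{l:tight}
Every tight morphism is QD, and every QD morphism is uniform.
\end{lemma}

\begin{proof}
Let $p\colon I\to S$ be tight, and cover $S$ by a coproduct $T$ of objects of the form $[F]$. Let $z=(x,u)\in I\times_ST$, with $u\in[F]$. The set $u(F)$ supports $u$, hence $p(x)$, hence $x$. If $mu=m'u$ then $m$ and $m'$ agree on $u(F)$, so $mz=m'z$. Thus the projection $Mz\to T$ is injective. The coproduct of all the $Mz$ covers $I\times_ST$. It is decidable over $T$, because distinct elements of a fibre lie in distinct summands. So $p$ is QD.

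Next we show that a decidable object $D\to T$ is tight. Let $x\in D_t$, let $F$ support $t$, and let $m,m'$ agree on $F$. Choose a support $G\supseteq F$ of $x$, and put $b=m|_F$ and $H=m(G)$. For $v\in E_b$, the element $v\cdot x$ lies in $D_{mt}$; let $\theta(v)$ be the truth value of $v\cdot x=mx$. Each $n\in M_H$ fixes $mx$ and is injective on $D_{mt}$, so $\theta(nv)=\theta(v)$. By Lemma~\ref{l:connected}, $\theta(m'|_G)=\theta(m|_G)$, that is, $m'x=mx$.

Finally, let $p$ be QD, as witnessed by $T\repi S$ and $D\repi I\times_ST$. Given $s\in S$, pick $t\in T$ over $s$. Any support of $t$ supports all the elements of $D_t$, hence all the elements of~$I_s$.
\end{proof}

\begin{proposition}\label{p:principles}
The statements \textup{(P)} and \textup{(DC$'$)} hold in $\E$.
\end{proposition}

\begin{proof}
(P) A family of QD sets at stage $T$ is given by morphisms $I\to S\to T$, the first of which is QD and hence uniform. Let $P\to T$ be the dependent product, with evaluation $\mathrm{ev}\colon P\times_TS\to I$. By Lemma~\ref{l:tight}, it suffices to prove that $P\to T$ is tight.

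Note that two elements $\psi,\psi'$ of a fibre $P_t$ are equal provided $\mathrm{ev}(n\psi,s)=\mathrm{ev}(n\psi',s)$ for all $n\in M$ and $s\in S_{nt}$. Indeed, the two projections from $M(\psi,\psi')\subseteq P\times_TP$ to $P$ then have the same transpose.

Let $\phi\in P_t$, and let $F$ support $t$. If $m,m'$ agree on $F$, then so do $nm$ and $nm'$ for every $n$. It is therefore enough to show that
\begin{equation}\label{eq:ev}
\mathrm{ev}(m\phi,s)=\mathrm{ev}(m'\phi,s)
\end{equation}
whenever $m,m'$ agree on $F$ and $s\in S_{mt}$. Choose a support $G\supseteq F$ of $\phi$, put $b=m|_F$, and choose a finite $H\supseteq b(F)$ supporting $s$ and all the elements of $I_s$. For $v\in E_b$ we have $v\cdot\phi\in P_{mt}$, so we can define $\theta(v)=\mathrm{ev}(v\cdot\phi,s)\in I_s$. For $n\in M_H$,
\[
\theta(nv)=\mathrm{ev}(n(v\cdot\phi),ns)=n\,\theta(v)=\theta(v).
\]
By Lemma~\ref{l:connected}, $\theta$ is constant, which gives~\eqref{eq:ev}.

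(DC$'$) At stage $T$ we are given a uniform morphism $I\to T$, a section $\sigma\colon T\to I$, and a subobject $R$ of $I\times_TI$ whose first projection is onto. Fix $t\in T$. Choose, externally, a sequence $y_0=\sigma(t),y_1,\dots$ in $I_t$ with $(y_k,y_{k+1})\in R$. By uniformity, one finite set $H$ supports $t$ and all the $y_k$. The morphisms
\[
[H]\to T,\ \ v\mapsto v\cdot t,\qquad\qquad[H]\times\NN\to I,\ \ (v,k)\mapsto v\cdot y_k
\]
provide the required sequence at stage $[H]$. As $t$ varies, these stages cover $T$.
\end{proof}

Propositions~\ref{p:coproducts} and~\ref{p:principles}, together with Lemma~\ref{l:Q} and Remark~\ref{r:subcat}, prove Theorem~\ref{t:counter}(a).

\subsection{The locale}
Let $\bar A=A\cup\{-\infty,+\infty\}\in\E$, where the two new elements are fixed by $M$ and $-\infty<a<+\infty$ for all $a\in A$. Internally in $\E$, consider the subsets
\[
L_a=\{x\in\bar A\mid x<a\},\qquad R_a=\{x\in\bar A\mid a<x\}\qquad(a\in A).
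\]
Let $X$ be the locale whose frame is the topology on $\bar A$ that they generate. It is spatial by construction.

\begin{lemma}
In $\E$, the locale $X$ is compact Hausdorff.
\end{lemma}

\begin{proof}
The following statements amount to geometric sequents that are true of the underlying sets, so they hold in $\E$:
\[
L_a\cap R_a=\emptyset,\qquad a<b\Rightarrow R_a\cup L_b=\bar A,\qquad L_b=\bigcup_{a<b}L_a,\qquad R_a=\bigcup_{b>a}R_b .
\]
The first two give $L_a\prec L_b$ and $R_b\prec R_a$ for $a<b$. So each subbasic open $u$ is the join of the opens $v\prec u$. This property passes to finite meets and arbitrary joins, and hence $X$ is regular.

Let $\Lambda\in\E$ be the object of pairs $\lambda=(U,V)$ of finite lists of elements of $A$. The opens $N_\lambda=\bigcap_{a\in U}R_a\cap\bigcap_{b\in V}L_b$ form a base, and the relation $x\in N_\lambda$ is geometric. Call a non-empty list $(U_1,V_1),\dots,(U_k,V_k)$ a \emph{chain} if $U_1$ and $V_k$ are empty and $a<b$ for all $i<k$, $a\in U_{i+1}$ and $b\in V_i$. This too is a geometric condition. The opens of a chain cover $\bar A$. Indeed, this can be checked on underlying sets, where $x$ lies in the $i$-th open for the least $i$ such that $x<b$ for all $b\in V_i$.

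It remains to show that every subset of $\Lambda$ indexing a cover contains a chain. Let $W\mono T\times\Lambda$ be such a subset at stage $T$. Both the hypothesis and the conclusion are geometric sequents in $W$, so we may fix $t\in T$ and work with underlying sets. There, each $N_\lambda$ is the preimage of an open interval under the surjection $|\cdot|\colon\bar A\to[-\infty,+\infty]$. By the Heine--Borel theorem, finitely many of the intervals with $\lambda\in W_t$ cover $[-\infty,+\infty]$. Among these, start with one containing $-\infty$ and, as long as $V_i$ is non-empty, continue with one containing $\min|V_i|$. The right endpoints strictly increase, so the process stops, and it produces a chain.
\end{proof}

\begin{lemma}
In $\E$, the locale $X$ has no QD base.
\end{lemma}

\begin{proof}
Suppose that $\base\mono T\times OX$ is a QD base at a stage $T$ with an element $t$. By Lemma~\ref{l:tight}, a finite set $H$ supports all the elements of $\base_t$. Let $\mathrm{In}\subseteq\bar A\times\base$ and $\mathrm{Inc}\subseteq\base\times A$ be the subobjects interpreting ``$x\in\beta$'' and ``$\beta\subseteq R_a$''. The sequents
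\[
a<x\ \vdash\ \exists\beta\in\base_t\ \big(\mathrm{In}(x,\beta)\wedge\mathrm{Inc}(\beta,a)\big),
\qquad
\mathrm{In}(y,\beta)\wedge\mathrm{Inc}(\beta,a)\ \vdash\ a<y
\]
hold in $\E$, with $t$ as a variable. They are geometric in these predicates, so they hold for the underlying sets.

Choose $a<x$ in $A$, both above all the elements of $H$, and take $\beta\in\base_t$ as in the first sequent. By Lemma~\ref{l:extend} there is $n\in M_H$ with $nx=a$. Since $n\beta=\beta$ and $\mathrm{In}$ is closed under the action, $\mathrm{In}(a,\beta)$ holds. The second sequent now gives $a<a$, a contradiction. So $T$ must be empty.
\end{proof}

This completes the proof of Theorem~\ref{t:counter}.

\begin{remark}
In $\E$, as under weak excluded middle, the locales realised by all admissible pretoposes are exactly those in $\Q$. For an arbitrary topos, Theorem~\ref{t:copowers} gives a lower bound for this class, but we have not determined it exactly.
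\end{remark}

\begin{thebibliography}{99}

\bibitem{BM2} B.~Banaschewski and C.~J.~Mulvey, \emph{Stone--\v{C}ech compactification of locales II}, J. Pure Appl. Algebra \textbf{33} (1984), 107--122.

\bibitem{BKRT} C.~Borlido, P.~Karazeris, L.~Reggio and K.~Tsamis, \emph{Filtral pretoposes and compact Hausdorff locales}, arXiv:2306.11169.

\bibitem{Funayama} N.~Funayama, \emph{Imbedding infinitely distributive lattices completely isomorphically into Boolean algebras}, Nagoya Math. J. \textbf{15} (1959), 71--81.

\bibitem{GH} M.~J.~Gabbay and M.~Hofmann, \emph{Nominal renaming sets}, in: Logic for Programming, Artificial Intelligence, and Reasoning (LPAR 2008), Springer, 2008.

\bibitem{Gleason} P.~T.~Johnstone, \emph{The Gleason cover of a topos, I}, J. Pure Appl. Algebra \textbf{19} (1980), 171--192.

\bibitem{Stone} P.~T.~Johnstone, \emph{Stone Spaces}, Cambridge University Press, 1982.

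\bibitem{QD} P.~T.~Johnstone, \emph{Quotients of decidable objects in a topos}, Math. Proc. Cambridge Philos. Soc. \textbf{93} (1983), 409--419.

\bibitem{Elephant} P.~T.~Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, Oxford University Press, 2002.

\bibitem{KT} P.~Karazeris and K.~Tsamis, \emph{Regular and effective regular categories of locales}, arXiv:2004.04404.

\bibitem{Lauchli} H.~L\"auchli, \emph{Auswahlaxiom in der Algebra}, Comment. Math. Helv. \textbf{37} (1962), 1--18.

\bibitem{MaR} J.~Marqu\`es and L.~Reggio, \emph{Poset-enriched pretoposes and compact ordered spaces}, arXiv:2508.09944.

\bibitem{MR} V.~Marra and L.~Reggio, \emph{A characterisation of the category of compact Hausdorff spaces}, Theory Appl. Categ. \textbf{35} (2020); arXiv:1808.09738.

\bibitem{Rogers} M.~Rogers, \emph{Toposes of topological monoid actions}, arXiv:2105.00772.

\bibitem{Shulman} M.~Shulman, \emph{Stack semantics and the comparison of material and structural set theories}, arXiv:1004.3802.

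\end{thebibliography}

\end{document}
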